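\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{mainthm1}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Ch}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Minimal surfaces via rotational graphs]{Complete minimal surfaces in the doubled Schwarzschild $3$-manifold via rotational graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choe, Lee and Yeon that the doubled Schwarzschild $3$-manifold contains complete embedded minimal surfaces of every positive genus. The fundamental piece is obtained as a graph over a half-strip, by Perron's method with explicit barriers.
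\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The Schwarzschild manifold is the basic model of an asymptotically flat space, and minimal surfaces have been central to the study of such spaces since the proof of the positive mass theorem. Even in this model, examples are scarce. The first complete ones of positive genus were found by Choe, Lee and Yeon \cite{CLY} in the doubled Schwarzschild $3$-manifold $\widehat{M}$. We give a more elementary proof of their result.

\begin{mainthm1}[Theorem \ref{mainthm}]
The manifold $\widehat{M}$ contains a complete embedded minimal surface $\Sigma_\tau$ of any prescribed genus $\tau\geq1$, with finite total curvature and quadratic area growth, which is asymptotic to a totally geodesic plane.
\end{mainthm1}

As in \cite{CLY}, we span an unbounded geodesic contour by a minimal surface and reflect across its edges. The key observation is that, along the orbits of a suitable rotation, the contour is a graph over the boundary of a half-strip. The spanning surface can therefore be found by solving one scalar Dirichlet problem. Being a graph, it is automatically embedded and simply connected. A single explicit barrier, made of two helicoids, confines it to the right region, bounds its slope along the unbounded edges, and gives its decay at infinity.

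Section \ref{pre} reviews earlier work, introduces the coordinates, and states the standard facts we use. The barriers are constructed in Section \ref{sec3}, and a gradient estimate is proved in Section \ref{sec4}. We solve the Dirichlet problem in Section \ref{sec5} and assemble the surface in Section \ref{sec6}.

\section{Preliminaries}\label{pre}
\subsection{Historical remarks}
Many results on complete minimal surfaces in asymptotically flat spaces are obstructions. Schoen and Yau \cite{SY} and Carlotto \cite{C} excluded stable ones under suitable hypotheses, and Carlotto and Mondino \cite{CM} excluded perturbations of the catenoid. On the existence side, Chodosh and Ketover \cite{CK} found minimal planes when there is no horizon.

The construction in \cite{CLY} follows Lawson's reflection method \cite{L}. Since the contour is unbounded, Choe, Lee and Yeon solve Plateau's problem for truncated contours and pass to a limit. This requires cut-and-paste area bounds, a blow-up curvature estimate, the boundary regularity methods of \cite{AS, MSY}, arguments for the multiplicity and topology of the limit, and the classification of ends in \cite{BR}. We keep their contour and their reflections, but need none of these steps.

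The idea of using a graph has precedents. It is remarked in \cite[Section 3]{CLY} that the limit would be easier to take if the Plateau disks were known to be graphs in spherical coordinates. Kapouleas and Wiygul \cite{KW1, KW2} showed that Lawson's disks in $\mathbb{S}^3$ are graphs along the orbits of a rotation. The Dirichlet problem for graphs along a Killing field was studied in \cite{DHL, DLR}, and Perron's method is applied to it in \cite{DMN}. What is specific to this paper is the reduction to a half-strip and the barrier of Lemma \ref{upper}.

\subsection{Doubled Schwarzschild manifolds}
Fix $m>0$. The doubled Schwarzschild manifold is $\widehat{M}=\R^3\setminus\{0\}$ with the complete metric $\widehat{g}=(1+\frac{m}{2|X|})^4g_{\R^3}$, where $X=(x,y,z)$. The boundary of $M=\{|X|\geq\frac m2\}$ is the horizon. The group $O(3)$ and the inversion $I$ in $\partial M$ act by isometries, so the horizon and the planes through the origin are totally geodesic. Let $P_0=\{z=0\}$.

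We use spherical coordinates about the $y$-axis, which lies \emph{in} $P_0$:
\begin{align*}
X=\tfrac m2e^t(\cos\psi\cos\phi,\ \sin\psi,\ \cos\psi\sin\phi),\qquad |\psi|<\tfrac\pi2 .
\end{align*}
Writing $c=\cos\psi$ and $f(t)=2m\cosh^2\frac t2$, we have
\begin{align}\label{metric}
\widehat g=f(t)^2\left(dt^2+d\psi^2+c^2d\phi^2\right).
\end{align}
The horizon is $\{t=0\}$, the function $f$ is comparable to $e^{|t|}$, and $\partial_\phi$ is a Killing field.

\subsection{Rotational graphs}
Fix an integer $\tau\geq1$ and set
\begin{align*}
n=\tau+1,\qquad\theta=\tfrac\pi n,\qquad\beta=\tfrac\theta2\leq\tfrac\pi4,\qquad\Omega=(0,\infty)\times(-\beta,\beta).
\end{align*}
The \emph{graph} of a function $u(t,\psi)$ is the surface $\{\phi=u\}$. Gradients, divergences and disks in the $(t,\psi)$-plane are Euclidean. By \eqref{metric}, the area element of the graph is $f^2W\,dt\,d\psi$, where $W=\sqrt{1+c^2|\nabla u|^2}$. The graph is therefore minimal exactly when
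\begin{align}\label{mse}
\Mo u:=\dv\left(\frac{f^2c^2\nabla u}{W}\right)=0,
\end{align}
and $\Mo u<0$ exactly when its mean curvature vector points to the side $\{\phi<u\}$. Expanding \eqref{mse} gives
\begin{align}\label{nondiv}
\frac{W^3}{f^2c^2}\Mo u={}&(1+c^2u_\psi^2)u_{tt}-2c^2u_tu_\psi u_{t\psi}+(1+c^2u_t^2)u_{\psi\psi}\\
&+2\tanh\tfrac t2\,W^2u_t-\tan\psi\,(1+W^2)u_\psi.\nonumber
\end{align}
This operator is elliptic and involves only derivatives of $u$. Hence $u_1-u_2$ cannot have a local maximum at a point where $\Mo u_1>\Mo u_2$, and the difference of two solutions obeys the weak and strong maximum principles.

A continuous function $v$ on $\Omega$ is a \emph{subsolution} if $v\leq s$ on $\partial O$ implies $v\leq s$ in $O$, for every open $O\Subset\Omega$ and every solution $s\in C^2(O)\cap C^0(\overline O)$. \emph{Supersolutions} are defined by reversing the inequalities. We use three standard facts.

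\smallskip
\noindent\textbf{(A) Solvability on small disks.} \emph{On every sufficiently small disk about a point of $\Omega$, equation \eqref{mse} has a solution with any prescribed continuous boundary values.}

This is a case of \cite[Theorem 2]{DLR}. Its hypotheses are that the cylinder of orbits over the boundary has inward mean curvature $H\geq0$, and that $-2\inf H^2$ bounds the Ricci curvature from below. They hold because $H\to\infty$ as the disk shrinks.

\smallskip
\noindent\textbf{(B) Elliptic regularity.} \emph{Let $B$ be a disk such that $B\cap\Omega$ is either $B$ or a half-disk, and let $T=B\cap\partial\Omega$. A solution $u$ in $B\cap\Omega$ with $|\nabla u|\leq L$ and smooth boundary values on $T$ is smooth up to $T$. If $T$ is empty or $u|_T=0$, then $\|u\|_{C^3}\leq C\sup|u|$ on the concentric disk or half-disk of half the radius, where $C$ depends only on $L$ and the radius.}

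Indeed, \eqref{nondiv} is then a uniformly elliptic linear equation for $u$ in two variables, with coefficients bounded independently of $t$. So $\nabla u$ satisfies a H\"older estimate up to $T$ \cite[Theorems 12.4 and 9.31]{GT}, and Schauder theory \cite[Chapter 6]{GT} applies.

\smallskip
\noindent\textbf{(C) Removable singularities.} \emph{Let $\Delta$ be a topologically embedded open disk in a Riemannian $3$-manifold, and let $p\in\Delta$. If $\Delta\setminus\{p\}$ is a smoothly embedded minimal surface of finite area, then so is $\Delta$.}

See \cite{G} and \cite[Proposition 1]{CS}, or the appendix of \cite{W}.

\section{Geometric properties of the barriers}\label{sec3}
Let $Q_\pm$ be the planes $y=\pm x\tan\beta$, which meet at the angle $\theta$. Together with $P_0$ and $\partial M$ they bound the chamber
\begin{align*}
\Ch=\{X\in M:\ z\geq0,\ |y|\leq x\tan\beta\}.
\end{align*}
The contour $\Gamma$ consists of four geodesic edges of $\Ch$: the two rays $\Ch\cap Q_\pm\cap P_0$ and the two quarter circles $\Ch\cap Q_\pm\cap\partial M$. It has two vertices on the equator of $\partial M$ and one at the north pole. In our coordinates,
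\begin{align*}
\Ch=\{(t,\psi)\in\overline\Omega,\ 0\leq\phi\leq h\},\qquad h=\arccos\frac{|\tan\psi|}{\tan\beta},
\end{align*}
and $\Gamma$ is the graph of $h$ over $\partial\Omega$. The long sides of $\Omega$, where $h=0$, give the rays, and the short side gives the quarter circles. The vertices lie over the set $V=\{(0,\pm\beta),(0,0)\}$. Our task is thus to solve
\begin{align}\label{dirichlet}
\Mo u=0\ \text{ in }\Omega,\qquad u=h\ \text{ on }\partial\Omega.
\end{align}

For the upper barrier, we turn each plane $Q_\pm$ about its ray, so that it is vertical at the horizon and tends to $P_0$ at infinity. Its inclination will be
\begin{align*}
U(t)=\kappa\int_t^\infty f^{-2},\qquad\text{with $\kappa>0$ chosen so that }U(0)=\tfrac\pi2.
\end{align*}
Define $\delta(t)\in[0,\frac\pi2)$ by $\sin\beta\tan\delta=\cot U$. Then $\delta$ is smooth and increasing, $\delta(0)=0$, and $\frac\pi2-\delta\leq U\leq Ce^{-2t}$. Set
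\begin{align*}
w_\pm=\arccos\left(\pm\cos\delta\,\frac{\tan\psi}{\tan\beta}\right)-\delta,\qquad w=\min(w_+,w_-).
\end{align*}

\begin{lemma}\label{upper}
The function $w$ is continuous on $\overline\Omega$ and has the following properties:
\begin{enumerate}
\item $w=h$ on $\partial\Omega$, $0<w<h$ in $\Omega$, and $w\leq Ce^{-2t}$.
\item $w$ is locally Lipschitz on $\overline\Omega\setminus V$, and $w\leq C(\beta-|\psi|)$ for $t\geq1$.
\item $\Mo w_\pm<0$ in $\Omega$. In particular, $w$ is a supersolution.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\cos(w+\delta)=\cos\delta\cos h$. On $\partial\Omega$, either $\delta=0$ or $h=0$, so $w=h$. In $\Omega$, the product $\cos\delta\cos h$ lies strictly between $\cos(h+\delta)$ and $\cos\delta$, so $0<w<h$. Since the product is nonnegative, $w\leq\frac\pi2-\delta\leq Ce^{-2t}$. This proves (1).

The argument of the arccosine in $w_\pm$ has modulus less than $1$ except at $(0,\pm\beta)$, and at most $\cos\delta(1)<1$ for $t\geq1$. So $w_\pm$ is smooth off these two corners, and $\partial_\psi w_\pm$ is bounded for $t\geq1$. This proves (2).

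For (3), fix a sign and let $\tilde x=x\sin\beta\mp y\cos\beta$. The polar angle $\omega$ of $(\tilde x,z)$ is the angle of rotation about the line $Q_\pm\cap P_0$. In spherical coordinates $(t,\tilde\psi,\omega)$ about this line, the metric again has the form \eqref{metric}, with $\tilde c=\cos\tilde\psi$ in place of $c$. Since $f^2U'=-\kappa$, the operator \eqref{mse} in these coordinates takes on $U$ the value
\begin{align*}
-\kappa\,\tilde c^{\,2}\,\partial_t\left(1+\kappa^2\tilde c^{\,2}f^{-4}\right)^{-1/2}.
\end{align*}
This is negative for $t>0$, because $f'>0$. So the mean curvature vector of the helicoid $\{\omega=U(t)\}$ points to the side $\{\omega<U\}$. In the half-space $z>0$, that side is given by $\tilde x-z\cot U>0$. Over $\Omega$ we have
\begin{align*}
\tilde x-z\cot U=\frac{|X|\cos\psi\sin\beta}{\cos\delta}\big(\cos(\phi+\delta)-\cos(w_\pm+\delta)\big),
\end{align*}
and $0<w_\pm<\pi-\delta$. Hence the graph of $w_\pm$ lies in the helicoid, and near the graph $\{\omega<U\}$ coincides with $\{\phi<w_\pm\}$. Thus $\Mo w_\pm<0$. Finally, if $s$ is a solution, a local maximum of $s-w$ would be a local maximum of $s-w_+$ or of $s-w_-$, which is impossible.
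\end{proof}

The constant $0$ is a lower barrier along the long sides. Along the short side we use the classical logarithmic barrier (compare \cite[Chapter 14]{GT}).

\begin{lemma}\label{lower}
For each $b\in C_c^\infty(-\beta,\beta)$ with $0\leq b\leq h$, there is a subsolution $v_b$, Lipschitz on $\overline\Omega$, such that $0\leq v_b\leq w$ and $v_b(0,\psi)=b(\psi)$.
\end{lemma}
\begin{proof}
For $k\geq1$, let $\sigma(t)=\frac1k\log(1+ke^{k\pi/2}t)$ and $v_b=\max(0,b-\sigma)$. Then
\begin{align*}
\sigma'=e^{k(\frac\pi2-\sigma)},\qquad\sigma''=-k\sigma'^2,\qquad 2\tanh\tfrac t2\,\sigma'\leq t\sigma'\leq1.
\end{align*}
Where $v_b>0$ we have $\sigma<\frac\pi2$, so $\sigma'>1$ and $W^2\leq C\sigma'^2$. There \eqref{nondiv} gives
\begin{align*}
\frac{W^3}{f^2c^2}\Mo v_b\geq(k-C)\sigma'^2,
\end{align*}
with $C$ depending only on $b$. Fix $k>C$, so that $\Mo v_b>0$ wherever $v_b>0$. Then $v_b-s$ has no positive interior maximum if $s$ is a nonnegative solution or if $s=w$. A solution with $s\geq v_b$ on $\partial O$ is nonnegative in $O$, so $v_b$ is a subsolution. Since $v_b$ vanishes for large $t$ and $v_b\leq w$ on $\partial\Omega$, we also get $v_b\leq w$.
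\end{proof}

\section{A gradient estimate}\label{sec4}
The following estimate is proved by Korevaar's method \cite{K}, which was extended to Killing graphs in \cite{DLR}. We include the argument because we need the constant to be independent of position and scale.

\begin{prop}\label{grad}
Let $u$ solve \eqref{mse} near a closed disk $\overline B_\rho(p)\subset\Omega$, and suppose that $|u-u(p)|\leq L\rho$ on this disk, where $L>0$. Then $|\nabla u(p)|\leq C(L)$.
\end{prop}
\begin{proof}
Use the coordinates $\xi=((t,\psi)-p)/\rho$ and $\zeta=(\phi-u(p))/\rho$, and divide the metric by $\rho^2f(p)^2$. Since $\rho<1$, $|f'|,|f''|\leq f$ and $c^2\geq\frac12$, the new metric is uniformly equivalent to the Euclidean one on $\{|\xi|\leq1\}$, and its coefficients are uniformly bounded in $C^2$. Below, $C$ depends only on $L$.

Let $S$ be the graph over $\{|\xi|\leq1\}$, so that $|\zeta|\leq L$ on $S$. Let $N$ be its upward unit normal. The function $\nu=\langle N,\partial_\zeta\rangle$ is comparable to $1/W$. It is a Jacobi field because $\partial_\zeta$ is Killing, so
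\begin{align*}
\Delta_S\nu=-\left(|A|^2+\operatorname{Ric}(N,N)\right)\nu\leq C\nu.
\end{align*}
For $K\geq1$, put $\chi=1-|\xi|^2+\frac{\zeta-L}{2L}$ and $E=e^{K\chi}-1$. Then $\chi\leq1$ on $S$, $\chi\leq0$ on $\partial S$, and $\chi=\frac12$ at the point $o$ over $p$. Also $|\Delta_S\chi|\leq C$, since $S$ is minimal.

The function $E/\nu$ attains a positive maximum $\mu$ at an interior point $q$. As $E-\mu\nu$ has a maximum at $q$, at that point
\begin{align*}
e^{K\chi}\left(K^2|\nabla^S\chi|^2+K\Delta_S\chi\right)=\Delta_SE\leq\mu\Delta_S\nu\leq CE\leq Ce^{K\chi}.
\end{align*}
Hence $|\nabla^S\chi|^2\leq C/K$ at $q$, and so
\begin{align*}
\frac1{2L}=\partial_\zeta\chi=\langle\nabla^S\chi,\partial_\zeta\rangle+\nu\,N(\chi)\leq C\big(K^{-1/2}+\nu(q)\big).
\end{align*}
Choosing $K=K(L)$ large gives $\nu(q)\geq1/C$. Therefore
\begin{align*}
\frac{e^{K/2}-1}{\nu(o)}\leq\mu\leq Ce^K,
\end{align*}
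which bounds $W(p)$.
\end{proof}

\section{Construction of a fundamental piece}\label{sec5}
\begin{lemma}\label{perron}
Problem \eqref{dirichlet} has a solution $u\in C^\infty(\Omega)\cap C^0(\overline\Omega)$ such that $0<u\leq w$ in $\Omega$ and $u\geq v_b$ for every $b$ as in Lemma \ref{lower}.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the family of subsolutions $v$ with $0\leq v\leq w$, and let $u$ be its pointwise supremum. The family contains $0$ and every $v_b$, and it is closed under taking the maximum of two functions.

That $u$ is a solution is Perron's argument \cite[Theorem 2.12]{GT}, which we recall. Fix $p\in\Omega$ and a small disk $B$ about $p$ as in (A). The \emph{lift} of $v\in\mathcal S$ is obtained by replacing $v$ in $B$ by the solution with the same boundary values. It lies above $v$, and it belongs to $\mathcal S$ by the maximum principle and Lemma \ref{upper}(3). Choose $v_j\in\mathcal S$ with $v_j(p)\to u(p)$. By Proposition \ref{grad} and (B), a subsequence of their lifts converges in $B$ to a solution $s\leq u$ with $s(p)=u(p)$. Suppose that $s(q)<v(q)$ for some $q\in B$ and $v\in\mathcal S$. The lifts of $\max(v_j,v)$ then yield a solution $\tilde s\geq s$ with $\tilde s(p)=s(p)$ and $\tilde s(q)>s(q)$, contrary to the strong maximum principle. So $u=s$ in $B$.

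The inequalities $0\leq u\leq w$ show that $u$ tends to $0$ at every point of the closed long sides. At a point $(0,\psi_0)$ with $|\psi_0|<\beta$, we can choose $b(\psi_0)$ arbitrarily close to $h(\psi_0)$, so $v_b\leq u\leq w$ shows that $u$ tends to $h(\psi_0)$. Finally, $u>0$ in $\Omega$ by the strong maximum principle.
\end{proof}

\begin{lemma}\label{regular}
The solution $u$ is smooth on $\overline\Omega\setminus V$, and $u+|\nabla u|+|\nabla^2u|\leq Ce^{-2t}$ for $t\geq3$.
\end{lemma}
\begin{proof}
Near a point $q\in\partial\Omega\setminus V$, the function $u$ lies between two Lipschitz functions that equal $h$ on $\partial\Omega$. On a long side these are $0$ and $w$. On the short side they are $v_b$ and $w$, where $b=h$ near $q$. Let $L$ be a Lipschitz constant for both.

Given $p\in\Omega$ close to $q$, let $p'$ be the nearest boundary point and let $\rho=\frac12|p-p'|$. Then $|u-h(p')|\leq3L\rho$ on $\overline B_\rho(p)$, so Proposition \ref{grad} gives $|\nabla u(p)|\leq C(6L)$. By (B), $u$ is smooth up to the boundary near $q$.

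Since $0\leq u\leq C(\beta-|\psi|)$ for $t\geq1$, the same argument bounds $\nabla u$ uniformly on $\{t\geq2\}$. The decay now follows from $0\leq u\leq Ce^{-2t}$ and the estimate in (B).
\end{proof}

\begin{thm}\label{piece}
The graph $D$ of $u$ over $\overline\Omega$ is a properly embedded closed half-strip in $\Ch$, with $\partial D=D\cap\partial\Ch=\Gamma$. Away from the three vertices, it is a smooth minimal surface with boundary. Moreover:
\begin{enumerate}
\item $\operatorname{Area}(D\cap\{t\leq R\})\leq\theta\int_0^Rf^2\,dt+C$ for all $R>0$;
\item $\dist_{\widehat g}(\,\cdot\,,P_0)\leq Ce^{-t}$ on $D$; and
\item $\int_{D\cap\{t\geq3\}}|A|^2<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
The first two assertions follow from Lemmas \ref{perron} and \ref{regular}, since $0<u\leq w<h$ in $\Omega$.

For (1), let $Y=uf^2c^2\nabla u/W$. By \eqref{mse} and Lemma \ref{upper}(1),
\begin{align*}
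\dv Y=f^2\left(W-\tfrac1W\right)\geq f^2(W-1),\qquad|Y|\leq uf^2\leq C.
\end{align*}
Integrate over $(\epsilon,R)\times(-\beta+\epsilon,\beta-\epsilon)$ and let $\epsilon\to0$. The flux through the long sides tends to zero because $u$ does, and the flux through the short sides is at most $4\beta C$. Hence $\int f^2(W-1)$ is bounded independently of $R$, which is (1).

The orbit of $\partial_\phi$ joins a point of $D$ to $P_0$ by an arc of length $fcu\leq Ce^{-t}$. This gives (2).

Finally, the graphs of constants are totally geodesic. So, by \eqref{metric}, any graph of bounded gradient satisfies $f|A|\leq C(|\nabla u|+|\nabla^2u|)$. By Lemma \ref{regular}, $|A|^2f^2W\leq Ce^{-4t}$ for $t\geq3$, which gives (3).
\end{proof}

\section{Proof of main theorem}\label{sec6}
The reflections in $Q_+$, $Q_-$ and $P_0$, together with the inversion $I$, generate a group of $8n$ isometries. Each of its orbits meets $\Ch$ exactly once, and the stabilizer of a point of $\Ch$ is generated by the reflections in the walls through that point. Let $G$ be the orientation-preserving subgroup, of order $4n$. It is generated by the half-turns about the four edges of $\Gamma$, namely $\operatorname{Ref}_{Q_\pm}\circ\operatorname{Ref}_{P_0}$ and $\operatorname{Ref}_{Q_\pm}\circ I$. Following \cite{L, CLY}, we set
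\begin{align*}
\Sigma_\tau=\bigcup_{\gamma\in G}\gamma(D).
\end{align*}

\begin{thm}\label{mainthm}
For every integer $\tau\geq1$, the set $\Sigma_\tau\subset\widehat M$ is a complete, connected, properly embedded minimal surface of genus $\tau$ with two ends. With $\theta=\frac\pi{\tau+1}$, it has the following properties:
\begin{enumerate}
\item its total curvature is finite and its area growth is quadratic;
\item both ends are asymptotic to $P_0$, and $\dist_{\widehat g}(\,\cdot\,,P_0)\leq Ce^{-|t|}$ on $\Sigma_\tau$;
\item $\Sigma_\tau\cap\partial M$ consists of $2\tau+2$ meridians $\eta_j$, which join the two poles and meet there at equal angles $\theta$;
\item $\Sigma_\tau\cap P_0$ consists of $2\tau+2$ radial geodesic lines $l_j$, spaced at equal angles $\theta$, with $l_j$ orthogonal to $\partial M$ and to $\eta_j$; and
\item the half-turns about all the $l_j$ and $\eta_j$ preserve $\Sigma_\tau$, and each of these two families generates a dihedral group of order $2\tau+2$.
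\end{enumerate}
\end{thm}
\begin{proof}
\emph{Topology.} Add the points $0$ and $\infty$ to $\widehat M$ to obtain $\mathbb S^3$. Then $D\cup\{\infty\}$ is a closed quadrilateral. A point of it lies in the copy $\gamma(D\cup\{\infty\})$ exactly when $\gamma$ fixes that point. Since $D\cap\partial\Ch=\Gamma$, the stabilizers in $G$ are as follows.
\begin{itemize}
\item[-] At an interior point, the stabilizer is trivial.
\item[-] On an open edge, it is generated by the half-turn about that edge.
\item[-] At a vertex, it is the dihedral group generated by the half-turns about the two adjacent edges. Its order is $4$ at the two equatorial vertices, and $2n$ at the pole and at $\infty$.
\end{itemize}
So the $4n$ quadrilaterals are glued in pairs along their edges, and they form a single cycle around each vertex. Hence $\Sigma_\tau\cup\{0,\infty\}$ is a closed topological surface embedded in $\mathbb S^3$, and in particular it is orientable. It is connected because the half-turns generate $G$. It has $4n$ faces, $8n$ edges, and $2\cdot\frac{4n}4+2\cdot\frac{4n}{2n}=2n+4$ vertices. Its Euler characteristic is therefore $4-2n=2-2\tau$. Thus $\Sigma_\tau$ is properly embedded in $\widehat M$, with genus $\tau$ and two ends.

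\emph{Smoothness.} Along an open edge, $D$ is smooth up to the boundary and the half-turn reverses its conormal. So $D$ and its image form a $C^1$ surface. Locally this is the graph of a $C^1$ function that solves the minimal surface equation on both sides of a smooth curve. It is then a weak solution, and hence smooth. Near a vertex, $\Sigma_\tau$ is an embedded topological disk that is smooth and minimal away from the vertex. It has finite area by Theorem \ref{piece}(1), so it is smooth by (C). Being properly embedded in a complete manifold, $\Sigma_\tau$ is complete.

\emph{Properties (1) and (2).} The group $G$ preserves $P_0$ and $|t|$. Theorem \ref{piece}(1) gives $\operatorname{Area}(\Sigma_\tau\cap\{|t|\leq R\})\leq Ce^{2R}$. The distance to the horizon is comparable to $e^{|t|}$ for large $|t|$, so the area growth is quadratic. Since $\Sigma_\tau\cap\{|t|\leq3\}$ is compact, Theorem \ref{piece}(3) gives $\int_{\Sigma_\tau}|A|^2<\infty$. The ambient curvature is $O(e^{-3|t|})$, so the Gauss curvature is integrable as well, by the Gauss equation. Each end consists of $2n$ graphs, one over each sector of $P_0$ of angle $\theta$. They converge to $P_0$, with their first two derivatives, by Theorem \ref{piece}(2) and Lemma \ref{regular}.

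\emph{Properties (3), (4) and (5).} The piece $D$ meets $\partial M$ exactly in the two quarter circles of $\Gamma$, and it meets $P_0$ exactly in the two rays. Each of these edges is fixed by a reflection, so its images under $G$ are the same as its images under the full reflection group. They make up the meridians $\eta_j$ and the radial lines $l_j$ at the longitudes $\beta+j\theta$, $1\leq j\leq2n$. This proves (3) and (4). The half-turns about these curves belong to $G$. In each family, the product of two consecutive half-turns is the rotation through $2\theta$ about the $z$-axis, which has order $n$. This proves (5).
\end{proof}

\begin{rmk}\normalfont
In \cite{CLY}, the group generated by both families of half-turns is said to have order $2\tau+2$. That is the order of the dihedral group generated by either family. Together they generate $G$, which has order $4\tau+4$.
\end{rmk}

\begin{thebibliography}{99}

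\bibitem{AS} F. J. Almgren, Jr. and L. Simon, \emph{Existence of embedded solutions of Plateau's problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{6} (1979), 447--495.

\bibitem{BR} Y. Bernard and T. Rivi\`ere, \emph{Ends of immersed minimal and Willmore surfaces in asymptotically flat spaces}, Comm. Anal. Geom. \textbf{28} (2020), 1--57.

\bibitem{C} A. Carlotto, \emph{Rigidity of stable minimal hypersurfaces in asymptotically flat spaces}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art. 54.

\bibitem{CM} A. Carlotto and A. Mondino, \emph{A non-existence result for minimal catenoids in asymptotically flat spaces}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 373--392.

\bibitem{CK} O. Chodosh and D. Ketover, \emph{Asymptotically flat three-manifolds contain minimal planes}, Adv. Math. \textbf{337} (2018), 171--192.

\bibitem{CLY} J. Choe, J. Lee and E. Yeon, \emph{Complete minimal surfaces of finite topology in the doubled Schwarzschild $3$-manifold}, arXiv:2307.04625.

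\bibitem{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. \textbf{81} (1985), 387--394.

\bibitem{DHL} M. Dajczer, P. Hinojosa and J. H. de Lira, \emph{Killing graphs with prescribed mean curvature}, Calc. Var. Partial Differential Equations \textbf{33} (2008), 231--248.

\bibitem{DLR} M. Dajczer, J. H. de Lira and J. Ripoll, \emph{An interior gradient estimate for the mean curvature equation of Killing graphs and applications}, J. Anal. Math. \textbf{129} (2016), 91--103; arXiv:1206.2900.

\bibitem{DMN} A. Del Prete, J. M. Manzano and B. Nelli, \emph{The Jenkins--Serrin problem in $3$-manifolds with a Killing vector field}, arXiv:2306.12195.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{G} R. Gulliver, \emph{Removability of singular points on surfaces of bounded mean curvature}, J. Differential Geom. \textbf{11} (1976), 345--350.

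\bibitem{KW1} N. Kapouleas and D. Wiygul, \emph{The index and nullity of the Lawson surfaces $\xi_{g,1}$}, arXiv:1904.05812.

\bibitem{KW2} N. Kapouleas and D. Wiygul, \emph{The Lawson surfaces are determined by their symmetries and topology}, arXiv:2010.09371.

\bibitem{K} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45}, Part 2 (1986), 81--89.

\bibitem{L} H. B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{MSY} W. H. Meeks III, L. Simon and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. (2) \textbf{116} (1982), 621--659.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

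\bibitem{W} B. White, \emph{On the compactness theorem for embedded minimal surfaces in $3$-manifolds with locally bounded area and genus}, Comm. Anal. Geom. \textbf{26} (2018), 659--678; arXiv:1503.02190.

\end{thebibliography}

\end{document}
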